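\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\less}{\setminus}
\def\dfn#1{{\sl #1}}

\begin{document}
\title{Almost $6$-regular graphs with no $K_6$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chudnovsky, Scott, Seymour and Spirkl conjectured that every graph with minimum degree at least $6$ and maximum degree at most $8$ has a $K_6$ minor. We disprove this conjecture. There are arbitrarily large $3$-connected graphs with no $K_6$ minor in which two vertices have degree $7$ and all others have degree $6$, and there are also $4$-connected counterexamples. These graphs are linklessly embeddable, and their maximum degrees are best possible among clique-sums of apex graphs. Whether every $6$-regular graph has a $K_6$ minor remains open.
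\end{abstract}

\baselineskip=16pt
\section{Introduction}

Graphs are finite and non-null, and have no loops or parallel edges. The order, size, minimum degree and maximum degree of a graph $G$ are written $|G|$, $e(G)$, $\delta(G)$ and $\Delta(G)$. A \dfn{$K_t$ model} in $G$ is a family of $t$ disjoint non-empty vertex sets, each inducing a connected subgraph, with an edge between every two of them. If such a family exists, then $G$ has a \dfn{$K_t$ minor}. A graph is \dfn{apex} if some vertex meets all of its non-planar subgraphs. Planar graphs have no $K_5$ minor, so apex graphs have no $K_6$ minor.\medskip

The central open problem on graphs with no $K_6$ minor is due to J{\o}rgensen.

\begin{conj}[J{\o}rgensen~\cite{Jor}]\label{c:Jor}
Every $6$-connected graph with no $K_6$ minor is apex.
\end{conj}

Robertson, Seymour and Thomas~\cite{RST93} verified Conjecture~\ref{c:Jor} for minimal counterexamples to the case $t=6$ of Hadwiger's Conjecture, and so settled that case. Kawarabayashi, Norine, Thomas and Wollan~\cite{KNTW} verified it for all sufficiently large graphs. See~\cite{KS} for recent work on the general case. It is natural to ask what survives when connectivity is replaced by a condition on degrees. Mader~\cite{Mader} showed that average degree $8$ forces a $K_6$ minor, and Bar\'at, Joret and Wood~\cite{BJW} conjectured that minimum degree $7$ is enough. Minimum degree $6$ is not enough, as is seen by adding a universal vertex to the icosahedron. However, Euler's formula shows that an apex graph with minimum degree at least $6$ has a vertex of degree at least $12$. This suggests that minimum degree $6$ should suffice when no degree is large. Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS}, who proved that it suffices for bipartite graphs, put forward the following two statements.

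\begin{conj}[see~\cite{CSSS}]\label{c:reg}
Every $6$-regular graph has a $K_6$ minor.
\end{conj}

\begin{conj}[Chudnovsky, Scott, Seymour and Spirkl~\cite{CSSS}]\label{c:68}
Every graph $G$ with $\delta(G)\ge6$ and $\Delta(G)\le8$ has a $K_6$ minor.
\end{conj}

It was known that $8$ cannot be replaced by $9$ in Conjecture~\ref{c:68} (see~\cite{CSSS}). For instance, glue two icosahedra along a face, and for each of them add a vertex adjacent to its nine other vertices. Note also that Conjecture~\ref{c:Jor} implies Conjecture~\ref{c:68} for $6$-connected graphs.\medskip

In this paper we show that Conjecture~\ref{c:68} is false. Recall that a graph is \dfn{linklessly embeddable} if it has an embedding in $\mathbb R^3$ in which no two disjoint cycles are linked. Our main result is as follows.

\begin{thm}\label{t:main}
For every odd integer $\ell\ge1$ there are graphs $G_\ell$ and $F_\ell$, each on $35+3\ell$ vertices, such that
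\begin{enumerate}[(i)]
\item $G_\ell$ is $3$-connected, two of its vertices have degree $7$, and all others have degree $6$,
\item $F_\ell$ is $4$-connected, $\delta(F_\ell)=6$ and $\Delta(F_\ell)=8$, and
\item $G_\ell$ and $F_\ell$ have no $K_6$ minor, and both are linklessly embeddable.
\end{enumerate}
\end{thm}

Thus $e(G_\ell)=3|G_\ell|+1$. This is one edge more than a counterexample to Conjecture~\ref{c:reg} would have.

We construct $G_\ell$ and $F_\ell$ by gluing apex graphs along cliques. Call a graph $G$ an \dfn{apex-sum} if there are apex graphs $H_1,\dots,H_m$ such that $G$ is a subgraph of $H_1\cup\dots\cup H_m$ and, for $2\le i\le m$, the vertices common to $H_i$ and $H_1\cup\dots\cup H_{i-1}$ form a (possibly empty) clique in both of these graphs. Our second result says that this method can give nothing better.

\begin{thm}\label{t:opt}
Let $G$ be an apex-sum with $\delta(G)\ge6$. Then
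\begin{enumerate}[(i)]
\item $\Delta(G)\ge7$,
\item $\Delta(G)\ge8$ if $G$ is $4$-connected, and
\item $\Delta(G)\ge12$ if $G$ is $5$-connected.
\end{enumerate}
\end{thm}

The three bounds are attained by $G_\ell$, by $F_\ell$, and by the icosahedron with a universal vertex, respectively. We do not settle Conjecture~\ref{c:reg}, nor Conjecture~\ref{c:68} for $5$-connected graphs. By Theorem~\ref{t:opt}, a counterexample to either cannot be an apex-sum.\medskip

The main ingredient of Theorem~\ref{t:main} is a planar triangulation in which only seven vertices off the outer face have degree less than $6$, each of them having degree $5$ (see Lemma~\ref{l:D}). The absence of a $K_6$ minor then comes from the following standard observation.

\begin{lem}\label{l:sum}
No apex-sum has a $K_6$ minor.
\end{lem}

\begin{proof}
Let $H=H_1\cup H_2$, where $K:=V(H_1)\cap V(H_2)$ is a clique of both $H_1$ and $H_2$. By induction, it is enough to show that if $H$ has a $K_6$ model, then so does $H_1$ or $H_2$. If some set of the model lies in $V(H_1)\less K$, then all six sets meet $V(H_1)$. Otherwise all six meet $V(H_2)$. By symmetry, assume that all six meet $V(H_1)$. Then each of them that meets $V(H_2)$ also meets $K$. Since $K$ is a clique, their intersections with $V(H_1)$ form a $K_6$ model in $H_1$.
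\end{proof}

The next two theorems concern the Colin de Verdi\`ere parameter $\mu$. They are needed only for the assertion about linkless embeddings; both can be found in the survey~\cite{HLS99}.

\begin{thm}[\cite{CdV,LS,RST95}]\label{t:mu}
The parameter $\mu$ is minor-monotone, every apex graph $G$ has $\mu(G)\le4$, and $G$ is linklessly embeddable if and only if $\mu(G)\le4$.
\end{thm}

\begin{thm}[van der Holst, Lov\'asz and Schrijver~\cite{HLS95}]\label{t:HLS}
Let $H=H_1\cup H_2$, where $K:=V(H_1)\cap V(H_2)$ is a clique of both $H_1$ and $H_2$, and let $t:=\max\{\mu(H_1),\mu(H_2)\}$. If $\mu(H)>t$, then $\mu(H)=t+1$, and two or three components of $H\less K$ can be contracted so that the resulting vertices, together with $K$, form $K_{t+3}$ with the edges of a triangle removed.
\end{thm}

Suppose that $\mu(H_1),\mu(H_2)\le4$ and $\mu(H)\ge5$ in Theorem~\ref{t:HLS}. Then $t=4$, so $K$ and the two or three contracted components make up seven vertices. This gives the form that we use.

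\begin{cor}\label{c:linkless}
Let $H,H_1,H_2,K$ be as in Theorem~\ref{t:HLS}, with $H_1$ and $H_2$ linklessly embeddable. If $|K|\le3$, or if $|K|=4$ and $H\less K$ has at most two components, then $H$ is linklessly embeddable.
\end{cor}

Section~\ref{s:con} contains the constructions and the proof of Theorem~\ref{t:main}. Theorem~\ref{t:opt} is proved in Section~\ref{s:opt}.\medskip

We close the introduction with the remaining notation. Let $[3]:=\{1,2,3\}$. For $Y\subseteq V(G)$, we write $G[Y]$ for the subgraph induced by $Y$, $e(Y)$ for its size, $G\less Y$ for the graph obtained by deleting $Y$, and $N(Y)$ for the set of vertices outside $Y$ with a neighbor in $Y$. For disjoint sets $Y$ and $S$, the number of edges between them is $e(Y,S)$. A \dfn{triangulation} is a plane graph on at least four vertices in which every face is bounded by a triangle. We use these standard facts freely. A planar graph on $n\ge4$ vertices has at most $3n-6$ edges, with equality only for triangulations. A triangulation is $3$-connected, and its separating sets of size three are exactly its non-facial triangles. The neighbors of a vertex of a triangulation, taken in the order in which they appear around it, form a cycle.

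\section{Counterexamples}\label{s:con}

We first define a graph $D$ on $18$ vertices. It consists of a vertex $c$, four disjoint cycles
\[
a_1a_2a_3a_4a_5,\qquad b_1b_2b_3b_4b_5,\qquad p_1p_2p_3p_4,\qquad q_1q_2q_3,
\]
the five edges $ca_i$, and the edges in the following table. The second row lists the neighbors of each vertex on the preceding cycle, where $a_0:=a_5$.
\[
\begin{array}{c||c|c|c|c||c|c|c}
b_i\ \ (1\le i\le5) & p_1&p_2&p_3&p_4& q_1&q_2&q_3\\ \hline
a_{i-1},a_i & b_5,b_1,b_2 & b_2,b_3 & b_3,b_4 & b_4,b_5 & p_4,p_1,p_2 & p_2,p_3 & p_3,p_4
\end{array}
\]
We call $\{c\}$ and the four cycles the \dfn{layers} of $D$. Let
\[
Q:=\{q_1,q_2,q_3\}\qquad\text{and}\qquad U:=\{c,a_1,a_2,a_3,a_4,a_5,b_1\}.
\]

\begin{lem}\label{l:D}
The graph $D$ has the following properties.
\begin{enumerate}[(a)]
\item $D$ can be drawn as a triangulation in which every triangle, including $Q$, bounds a face.
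\item Each vertex of $U$ has degree $5$, and each vertex outside $U\cup Q$ has degree $6$.
\item The vertices $q_1,q_2,q_3$ have $3,2,2$ neighbors outside $Q$, respectively.
\end{enumerate}
\end{lem}

\begin{proof}
Draw the four cycles concentrically around $c$, in the order listed. Consider two consecutive cycles. By the table, the neighbors on the inner cycle of each vertex of the outer cycle induce a path. These paths appear in the same cyclic order as the outer vertices, consecutive paths have exactly one end in common, and every edge of the inner cycle is in exactly one path. The edges between the two cycles can therefore be drawn so as to triangulate the annulus between them. Hence $D$ is a triangulation whose outer face is bounded by $Q$.

The only triangle within a layer is $Q$. Any other triangle consists of an edge of one layer and a vertex of an adjacent layer. The ends of an edge of a layer have exactly one common neighbor in each adjacent layer, so this triangle bounds a face. This proves (a).

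The vertex $c$ has degree $5$. Each other vertex has two neighbors in its own layer. Its numbers of neighbors in the preceding and following layers are
\[
\begin{array}{c|c|c|c|c|c|c|c}
 & a_i & b_1 & b_2,\dots,b_5 & p_1 & p_2,p_3,p_4 & q_1 & q_2,q_3\\ \hline
\text{preceding} &1&2&2&3&2&3&2\\
\text{following} &2&1&2&1&2&0&0
\end{array}
\]
and this gives (b) and (c).
\end{proof}

Let $A$ be obtained from $D$ by adding a vertex $x$ whose neighborhood is $U$. Then $A$ is a $3$-connected apex graph on $19$ vertices. In $A$, the vertex $x$ has degree $7$, and every vertex outside $Q\cup\{x\}$ has degree $6$. Let $A'$ be a disjoint copy of $A$. We use primes for its vertices and subgraphs.

Fix an odd integer $\ell\ge1$. For $0\le i\le\ell$, let $T_i:=\{t^i_1,t^i_2,t^i_3\}$ be a triangle, where $t^0_j:=q_j$ and $t^\ell_j:=q'_j$ for $j\in[3]$, and $T_1,\dots,T_{\ell-1}$ are new and pairwise disjoint. Together, $A$, $A'$ and these triangles have $38+3(\ell-1)=35+3\ell$ vertices. For $M\subseteq[3]\times[3]$, to \dfn{join $T_{i-1}$ to $T_i$ by $M$} is to add the edges $t^{i-1}_jt^i_k$ for all $(j,k)\in M$. We use three sets:
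\begin{align*}
M_5&:=\{(1,2),(2,1),(2,3),(3,2),(3,3)\},\\
M_6&:=\{(1,2),(2,1),(1,3),(3,1),(2,3),(3,2)\},\\
M_7&:=M_6\cup\{(1,1)\}.
\end{align*}
All three are symmetric. At either of the two triangles, the numbers of edges added at the first, second and third vertex are $(1,2,2)$ for $M_5$, $(2,2,2)$ for $M_6$, and $(3,2,2)$ for $M_7$.

We obtain $G_\ell$ by joining $T_{i-1}$ to $T_i$ by $M_5$ when $i$ is odd, and by $M_7$ when $i$ is even, for $1\le i\le\ell$. We obtain $F_\ell$ by joining $T_{i-1}$ to $T_i$ by $M_6$ for $1\le i\le\ell$, and then adding the edge $xx'$.

\begin{lem}\label{l:G}
The graph $G_\ell$ is a $3$-connected, linklessly embeddable apex-sum. The vertices $x$ and $x'$ have degree $7$ in $G_\ell$, and all other vertices have degree $6$.
\end{lem}

\begin{proof}
Since $\ell$ is odd, each $T_i$ is joined to exactly one other triangle by $M_5$. On its other side, its three vertices have $3,2,2$ neighbors, respectively. This follows from Lemma~\ref{l:D}(c) if $i\in\{0,\ell\}$, and from the definition of $M_7$ otherwise. Hence $t^i_1$ has degree $2+1+3=6$, and $t^i_2,t^i_3$ have degree $2+2+2=6$. All remaining vertices have the same degree as in $A$ or $A'$.

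For $1\le i\le\ell$, let $J_i:=G_\ell[T_{i-1}\cup T_i]$. Then $J_i$ has six vertices and is not complete. Deleting a vertex outside a non-adjacent pair leaves a proper subgraph of $K_5$, so $J_i$ is apex. Moreover, there is a perfect matching between $T_{i-1}$ and $T_i$, so $J_i$ has a spanning triangular prism and is $3$-connected. Now $G_\ell$ is the union of
\[
A,\ J_1,\ \dots,\ J_\ell,\ A',
\]
and each of these graphs after the first meets the union of the earlier ones in a triangle. Thus $G_\ell$ is an apex-sum. It is $3$-connected, because the union of two $3$-connected graphs with three common vertices is $3$-connected. It is linklessly embeddable by Theorem~\ref{t:mu} and repeated use of Corollary~\ref{c:linkless}.
\end{proof}

\begin{lem}\label{l:F}
The graph $F_\ell$ is a $4$-connected, linklessly embeddable apex-sum with $\delta(F_\ell)=6$ and $\Delta(F_\ell)=8$.
\end{lem}

\begin{proof}
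By Lemma~\ref{l:D}(b, c), the vertices $x,x'$ have degree $8$ in $F_\ell$, the vertices $q_1,q_1'$ have degree $7$, and all others have degree $6$.

Let $P:=F_\ell\less\{x,x'\}$. Each $P[T_{i-1}\cup T_i]$ is an octahedron, so $P$ is obtained by gluing $D$, then $\ell$ octahedra, then $D'$, in a row along facial triangles. Hence $P$ is a triangulation. Every triangle of $P$ lies in one of these pieces, and bounds a face of that piece by Lemma~\ref{l:D}(a). Therefore\medskip

\noindent($*$) the only separating sets of $P$ of size at most three are $T_0,\dots,T_\ell$.\medskip

Let $Z\subseteq V(F_\ell)$ with $|Z|\le3$. Each of $x,x'$ has seven neighbors in $P$, and so has a neighbor in $P\less Z$. Thus $F_\ell\less Z$ is connected whenever $P\less Z$ is. By ($*$), the only other case is that $Z=T_i$ for some $i$. Then $P\less Z$ has exactly two components, one containing $U$ and the other containing $U'$, and these are connected in $F_\ell\less Z$ through the edge $xx'$. Hence $F_\ell$ is $4$-connected.

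Let $H_1$ be obtained from $F_\ell[V(A)\cup T_1\cup\dots\cup T_\ell]$ by making $x$ adjacent to the three vertices of $T_\ell$. Let $H_2$ be obtained from $A'$ by adding the vertex $x$, adjacent to $x'$ and to the three vertices of $T_\ell=Q'$. Then $H_1\less\{x\}$ is a subgraph of $P$, and $H_2\less\{x'\}$ is obtained from $D'$ by placing $x$ in the face bounded by $Q'$. So $H_1$ and $H_2$ are apex. Their common vertices form the set $K:=T_\ell\cup\{x\}$, which is a clique of both, and $F_\ell$ is a subgraph of $H_1\cup H_2$. Thus $F_\ell$ is an apex-sum. Finally, $H_1\less K$ and $H_2\less K$ are connected, so $F_\ell$ is linklessly embeddable by Theorem~\ref{t:mu} and Corollary~\ref{c:linkless}.
\end{proof}

Theorem~\ref{t:main} now follows from Lemmas~\ref{l:sum}, \ref{l:G} and~\ref{l:F}.\medskip

There is a slightly smaller example with the same degrees as $G_\ell$. Take $A$ and $A'$, identify $q_1,q_2,q_3$ with $q_2',q_1',q_3'$, respectively, and delete the edge $q_1q_2$. The result is an apex-sum on $35$ vertices in which $x$ and $x'$ have degree $7$ and all other vertices have degree $6$.

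\section{Maximum degree of apex-sums}\label{s:opt}

Let $G$ be a graph and $x\in V(G)$. Let $Y\subseteq V(G)\less\{x\}$ be non-empty with $G[Y]$ connected, and put $S:=N(Y)\less\{x\}$. We say that $Y$ is an \dfn{$x$-cap} if the graph obtained from $G[Y\cup S]$ by making $S$ a clique is planar. In that case $|S|\le3$, since contracting $Y$ in this planar graph gives $K_{|S|+1}$. The next lemma shows that the number seven in our construction cannot be lowered.

\begin{lem}\label{l:cap}
Let $G$ be a graph with $\delta(G)\ge6$, let $x\in V(G)$, and let $Y$ be an $x$-cap. Then $x$ has at least seven neighbors in $Y$.
\end{lem}

\begin{proof}
Every $x$-cap contains an inclusion-minimal one, so we may assume that no proper subset of $Y$ is an $x$-cap. Suppose that $x$ has $k\le6$ neighbors in $Y$. Let $S:=N(Y)\less\{x\}$ and $s:=|S|\le3$, and let $P$ be the planar graph obtained from $G[Y\cup S]$ by making $S$ a clique. Each vertex of $Y$ has degree at least $5$ in $P$, so $|P|\ge6$ and $|Y|\ge3$. We first show that\medskip

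\noindent($*$) every vertex of $S$ has at least two neighbors in $Y$.\medskip

Suppose that $y$ is the only neighbor in $Y$ of some $u\in S$. Let $Y'$ be the vertex set of a component of $G[Y\less\{y\}]$. Then $N(Y')\less\{x\}\subseteq(S\less\{u\})\cup\{y\}$. Contracting the edge $uy$ of $P$ onto $y$ gives a planar graph in which $(S\less\{u\})\cup\{y\}$ is a clique. Hence $Y'$ is an $x$-cap, contrary to the minimality of $Y$. This proves ($*$).\medskip

Summing the degrees in $G$ of the vertices of $Y$, and counting the edges of $P$, we obtain
\[
6|Y|\le 2e(Y)+e(Y,S)+k
\qquad\text{and}\qquad
e(Y)+e(Y,S)+\binom s2\le3(|Y|+s)-6.
\]
Together with ($*$), these give
\[
k\ \ge\ e(Y,S)+s^2-7s+12\ \ge\ s^2-5s+12.
\]
For $s=0,1,2,3$ the right-hand side is $12,8,6,6$, respectively. Since $k\le6$, we have $s\in\{2,3\}$ and equality holds throughout. In particular, $P$ is a triangulation, and every vertex of $S$ has exactly two neighbors in $Y$. Let $T$ be the set of vertices of $Y$ with a neighbor in $S$. We next show that\medskip

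\noindent($**$) $T$ is a clique of size $s$, and each vertex of $T$ has exactly two neighbors in $S$.\medskip

Assume first that $S=\{u_1,u_2\}$. Then $u_1$ has degree $3$ in $P$, so its neighbors form a triangle. Thus its two neighbors in $Y$ are adjacent to each other and to $u_2$. As $u_2$ has no further neighbor in $Y$, ($**$) holds.

Assume next that $S=\{u_1,u_2,u_3\}$. Since $P\less S$ is connected, $S$ bounds a face of $P$. For distinct $i,j\in[3]$, let $y_{ij}=y_{ji}\in Y$ be the third vertex of the other face incident with $u_iu_j$. Let $\{i,j,h\}=[3]$. The vertex $u_i$ has degree $4$ in $P$, so its neighbors, in cyclic order, are $u_j,y_{ij},y_{ih},u_h$. Hence $y_{ij}$ and $y_{ih}$ are distinct and adjacent, and they are the only neighbors of $u_i$ in $Y$. It follows that $T=\{y_{12},y_{13},y_{23}\}$ is a triangle, and that the neighbors of $y_{ij}$ in $S$ are $u_i$ and $u_j$. This proves ($**$).\medskip

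By ($**$), a vertex of $T$ has at most four neighbors in $S\cup T$. Its degree in $P$ is at least $5$, so $Y\less T\ne\emptyset$. Let $Y'$ be the vertex set of a component of $G[Y\less T]$. Then $N(Y')\less\{x\}$ is contained in the clique $T$, and $G[Y]$ is planar. Hence $Y'$ is an $x$-cap properly contained in $Y$, a contradiction.
\end{proof}

\begin{lem}\label{l:leaf}
If $G$ is an apex-sum with $\delta(G)\ge6$, then $G$ has an $x$-cap for some $x\in V(G)$.
\end{lem}

\begin{proof}
Let $H_1,\dots,H_m$ be as in the definition of an apex-sum, with $m$ minimum. By deleting vertices, we may assume that $V(H_i)\subseteq V(G)$ for all $i$. Let $K$ be the set of vertices of $H_m$ that belong to an earlier $H_i$, so that $K=\emptyset$ if $m=1$. Put $Z:=V(H_m)\less K$. Then $Z\ne\emptyset$ by the minimality of $m$, and every edge of $G$ with an end in $Z$ belongs to $H_m$. Since $K$ is a clique of an apex graph, $|K|\le5$. As $\delta(G)\ge6$, it follows that $|Z|\ge2$.

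Choose $x\in V(H_m)$ such that $H_m\less\{x\}$ is planar, and let $Y$ be the vertex set of a component of $G[Z\less\{x\}]$. Then $S:=N(Y)\less\{x\}$ is contained in $K$. The graph obtained from $G[Y\cup S]$ by making $S$ a clique is therefore a subgraph of $H_m\less\{x\}$. Hence $Y$ is an $x$-cap.
\end{proof}

We can now deduce the main result of this section.

\begin{proof}[Proof of Theorem~\ref{t:opt}]
By Lemma~\ref{l:leaf}, there are a vertex $x$ and an $x$-cap $Y$. Let $S:=N(Y)\less\{x\}$, and recall that $|S|\le3$. By Lemma~\ref{l:cap}, $x$ has at least seven neighbors in $Y$, which proves (i). We observe that\medskip

\noindent($*$) if $V(G)=Y\cup S\cup\{x\}$, then $x$ has degree at least $12$.\medskip

Indeed, in this case $G\less\{x\}$ is planar. Writing $d$ for the degree of $x$ and $n:=|G|-1$, we get $6n\le2e(G\less\{x\})+d\le6n-12+d$, and ($*$) follows.\medskip

Suppose that $G$ is $4$-connected and $\Delta(G)\le7$. Then all neighbors of $x$ lie in $Y$, so $N(Y\cup\{x\})=S$. Since $|S|\le3$, we must have $V(G)=Y\cup S\cup\{x\}$, contrary to ($*$). This proves (ii).

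Finally, suppose that $G$ is $5$-connected. Since $N(Y)\subseteq S\cup\{x\}$ has at most four vertices, again $V(G)=Y\cup S\cup\{x\}$. By ($*$), $\Delta(G)\ge12$. This proves (iii).
\end{proof}

\end{document}
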